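\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cbf}{\mathbf{c}}
\newcommand{\ebf}{\mathbf{e}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\Ibf}{\mathbf{I}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\LARGE The Maximum Gain of Lossy Linear Antenna Arrays with Arbitrary Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the largest gain of $N$ lossy isotropic antennas on a line is determined to leading order in $N$. The positions, the excitations and the beam direction are all free. With $\rho$ the ratio of loss resistance to radiation resistance and $L=\ln(1+1/\rho)$, it is shown that no such array has gain above $NL$, and that a uniform array with spacing just below half a wavelength attains this bound asymptotically for each fixed $\rho$. It is then shown that the maximum gain is $(1+o(1))N^2\Phi(L/N)$ as $N\to\infty$, uniformly over all $\rho>0$, where $\Phi$ is given explicitly by complete elliptic integrals. This law describes the whole passage from linear gain to Uzkov's superdirective value $N^2$, and explicit arrays attain it. The asymptotically exact trade-off between directivity and sensitivity to excitation errors follows as a corollary. The proofs rest on a concave log-determinant, a Chebyshev-type extremal polynomial and symmetrization.
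\end{abstract}

\section{Introduction}

{\em Motivation:} ~A linear array of $N$ isotropic antennas at half-wavelength spacing has directivity at most $N$. Closer spacing and suitable phasing do better \cite{HW,Schelkunoff}, and Uzkov \cite{Uzkov} showed in 1946 that the endfire directivity of a uniform array can approach $N^2$ as the spacing shrinks. This effect is again of interest for compact antennas and holographic arrays \cite{Krasnok,PL,Yang}. Its difficulty was recognized almost at once \cite{Taylor}. A superdirective beam is made of large currents that nearly cancel, so that a small resistance in the elements, or a small error in the currents, removes most of the benefit. The practical quantity is therefore the gain, which charges the array for dissipated as well as radiated power. This leaves a basic question: ``what is the largest gain that $N$ antennas of a given efficiency can have, if we may place them anywhere on a line?'' We answer it here to leading order in $N$, for every efficiency.

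{\em Model for lossy arrays:} ~We use the classical model of isotropic point sources, in which each element dissipates power in proportion to its squared current. The constant of proportionality is the loss factor $\rho$. The same quadratic term represents independent excitation errors in the work of Gilbert and Morgan \cite{GM}, and sensor noise in a receiving array exposed to isotropic noise \cite{CZK}. Mutual coupling is included through the exact radiated power. Neither a minimum spacing nor a maximum length is imposed.

{\em Summary of Results:} ~For a prescribed geometry, the best excitation is found by inverting a matrix \cite{GM,LLL,CZK}, and the best current in a prescribed region can be computed by convex optimization \cite{GC}. Lossy uniform arrays were examined by Ivrla\v{c} and Nossek \cite{IN}. The closest earlier work is that of Pizzo and Lozano \cite{PL}, who showed by a spectral analysis that coupled linear arrays retain a quadratic endfire gain when the loss is small enough. Yang \cite{Yang} explained the lossless limit through Christoffel functions. Much less is known about bounds valid for all geometries. The Cauchy--Schwarz inequality bounds the gain by $N/\rho$, and an inequality of Erd\'elyi \cite{Erdelyi} for exponential sums bounds it by $\pi^2N^2/4$. In signal reconstruction the same quantity is called the ridge leverage function. There, Avron {\it et al.} \cite{Avron} gave bounds that are linear in the effective dimension away from the ends of the interval, and polynomial at the ends, which correspond to endfire. To our knowledge, the true dependence of the optimum on $\rho$ has not been identified. Writing $L=\ln(1+1/\rho)$, we prove the following.

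1) For all $N$ and $\rho$, every linear array has gain at most $NL$ in every direction. A uniform array with spacing slightly below half a wavelength has gain $(1-o(1))NL$ whenever $L\le\sqrt N$.

2) For every $\ell>0$, a linear array whose white noise gain is at least $N(\ell/2)^2/\sinh^2(\ell/2)$ has directivity at most $N\ell^2/(\ell-1+e^{-\ell})$. Every point of this curve is attained asymptotically. This solves the design problem of \cite{GM} for large linear arrays with free positions.

3) When $L$ is comparable to $N$, the maximum gain is $(1+o(1))N^2\Phi(L/N)$, where $\Phi$ is defined by elliptic integrals in \eqref{eq:Phi}. It is attained by an explicit nonuniform array whose elements crowd toward its two ends.

4) The formula in 3) holds uniformly over all $\rho>0$. In particular, a fixed fraction of Uzkov's value requires a loss factor that is exponentially small in $N$, and $\Phi$ gives the exact exponent.

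{\em Notations and Organization:} ~Bold lowercase and uppercase letters denote vectors and matrices, $(\cdot)^H$ is the conjugate transpose, and $\iota=\sqrt{-1}$. The norm $\|\cdot\|$ is Euclidean for vectors and the $L^2$ norm for functions. We put $t_+=\max(t,0)$. The letters $c$ and $C$ without subscripts denote positive absolute constants, which may change from line to line.

Section \ref{sec:model} sets up the problem, and Section \ref{sec:endfire} reduces it to the endfire direction. Section \ref{sec:moderate} treats moderate loss and Section \ref{sec:small} treats exponentially small loss. Section \ref{sec:num} evaluates the formulas, and Section \ref{sec:concl} concludes. Two proofs are placed in the appendices.

\section{System Model and Preliminaries}\label{sec:model}

\subsection{Array Model}

Let $N$ isotropic elements lie at distinct points $z_1,\dots,z_N$ of a line and carry excitations $w_1,\dots,w_N$. At wavelength $\lambda$, the far field at angle $\theta$ from the line is
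\[
A(\theta)=\sum_{j=1}^N w_je^{\iota 2\pi z_j\cos\theta/\lambda}.
\]
The radiated power is the average of $|A|^2$ over the sphere, and the dissipated power is $\rho\sum_j|w_j|^2$ with $\rho>0$.

Fix a beam direction $\theta_0$. Put $s=(\cos\theta_0-\cos\theta)/2$, $x_j=-4\pi z_j/\lambda$ and $c_j=w_je^{\iota2\pi z_j\cos\theta_0/\lambda}$. The far field becomes the {\em pattern}
\begin{equation}\label{eq:pattern}
f(s)=\sum_{j=1}^Nc_je^{\iota x_js}.
\end{equation}
Under the uniform measure on the sphere, $s$ is uniform on $[-\alpha,1-\alpha]$, where $\alpha=\sin^2(\theta_0/2)$. Hence the gain is
\begin{equation}\label{eq:gain}
\frac{|f(0)|^2}{\int_{-\alpha}^{1-\alpha}|f(s)|^2ds+\rho\|\cbf\|^2}.
\end{equation}
We denote by $G^\star(N,\rho)$ the supremum of \eqref{eq:gain} over all positions $\xbf=(x_j)$, all $\cbf\ne\mathbf 0$ and all $\alpha\in[0,1]$. Throughout,
\begin{equation}\label{eq:L}
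L=\ln(1+1/\rho).
\end{equation}

\subsection{Review of Optimal Excitation for a Fixed Geometry}

Let $\ebf(s)$ be the column vector with entries $e^{-\iota x_js}$, so that $f(s)=\ebf(s)^H\cbf$. For $T\ge0$ define
\[
\Rbf_T=\int_0^T\ebf(s)\ebf(s)^Hds,\qquad
\Gamma_T(s,t)=\ebf(s)^H(\Rbf_T+\rho\Ibf)^{-1}\ebf(t).
\]
Note that $\mathrm{tr}\,\Rbf_T=NT$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:rayleigh}
\max_{\cbf\ne\mathbf 0}\frac{|f(t)|^2}{\int_0^T|f|^2+\rho\|\cbf\|^2}=\Gamma_T(t,t),
\end{equation}
and the maximum is attained at $\cbf=(\Rbf_T+\rho\Ibf)^{-1}\ebf(t)$ \cite{GM,LLL}. Thus the best endfire gain ($\alpha=0$) of the array $\xbf$ is
\[
G(\xbf,\rho):=\Gamma_1(0,0).
\]
At half-wavelength spacing we have $\Rbf_1=\Ibf$ and $G=N/(1+\rho)$. For other geometries $\Rbf_1$ can have many exponentially small eigenvalues, and \eqref{eq:rayleigh} does not reveal how large $G$ can be.

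\section{Superdirective Beamforming with Lossy Linear Arrays}\label{sec:endfire}

We first determine which beam directions matter. The tools are three symmetries of \eqref{eq:pattern}. Translation in $s$, and reflection combined with conjugation, preserve both the array and $\|\cbf\|$. Dilation in $s$ changes the array but preserves $N$ and $\|\cbf\|$.

\begin{lemma}\label{lem:endfire}
The following statements hold.
\begin{enumerate}
\item[(i)] $\Gamma_T(0,0)=\Gamma_T(T,T)$ for every array and every $T\ge0$.
\item[(ii)] $G^\star(N,\rho)=\sup_{\xbf}G(\xbf,\rho)$.
\item[(iii)] For $0<\alpha\le\frac12$, the gain \eqref{eq:gain} is at most $N/(\alpha+\rho)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) The map $f(s)\mapsto\overline{f(T-s)}$ preserves the set of patterns of the array and the denominator in \eqref{eq:rayleigh}. It exchanges $|f(0)|$ and $|f(T)|$.

(ii) Let $\bar G=\sup_{\xbf}G(\xbf,\rho)$. For $\beta>0$, the functions $f(\pm\beta s)$ are patterns of $N$-element arrays with the same excitation. Therefore
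\[
\beta|f(0)|^2\le\bar G\left(\int_0^\beta|f(\pm s)|^2ds+\beta\rho\|\cbf\|^2\right),
\]
and this is trivially true for $\beta=0$. Take the plus sign with $\beta=1-\alpha$ and the minus sign with $\beta=\alpha$. The sum of the two inequalities shows that \eqref{eq:gain} is at most $\bar G$.

(iii) We use a translation argument of the kind employed in \cite{Erdelyi,Avron}. For $t\in[0,\alpha]$ we have $[-t,\alpha-t]\subset[-\alpha,1-\alpha]$. Applying \eqref{eq:rayleigh} to the pattern $f(s-t)$, we see that the gain is at most $\Gamma_\alpha(t,t)$. The average of this bound over $t\in[0,\alpha]$ is
\[
\frac1\alpha\,\mathrm{tr}\left[\Rbf_\alpha(\Rbf_\alpha+\rho\Ibf)^{-1}\right]\le\frac{N}{\alpha+\rho},
\]
because $r/(r+\rho)$ is concave in $r$ and the eigenvalues of $\Rbf_\alpha$ have mean $\alpha$.
\end{IEEEproof}

By (iii) and the symmetry $\alpha\leftrightarrow1-\alpha$, a gain much larger than $N$ is possible only close to the axis of the array. By (ii), it is enough to study the axis itself. From now on $\alpha=0$, and $\|f\|$ is the norm of a pattern in $L^2[0,1]$.

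\section{Asymptotic Analysis of the Maximum Gain: The Moderate Loss Case}\label{sec:moderate}

In this section, we let the length $T$ of the visible range vary and identify the endfire gain with the slope of a concave function of $T$. The identity in the next lemma is familiar from Krein systems \cite{Denisov}. It is also the Gaussian case of Duncan's relation between mutual information and causal estimation error \cite{Duncan}.

\begin{lemma}\label{lem:concave}
The function $J(T)=\ln\det(\Ibf+\Rbf_T/\rho)$ is concave on $[0,\infty)$, with $J(0)=0$ and $J'(1)=G(\xbf,\rho)$.
\end{lemma}

\begin{IEEEproof}
The derivative of $\Rbf_T$ is $\ebf(T)\ebf(T)^H$. Hence $J'(T)=\Gamma_T(T,T)=\Gamma_T(0,0)$ by Lemma \ref{lem:endfire}(i). By \eqref{eq:rayleigh}, $\Gamma_T(0,0)$ does not increase with $T$.
\end{IEEEproof}

\begin{theorem}\label{thm:log}
For all $N\ge1$ and $\rho>0$,
\begin{equation}\label{eq:log}
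G^\star(N,\rho)\le N\ln(1+1/\rho).
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Lemma \ref{lem:concave}, $G(\xbf,\rho)=J'(1)\le J(1)$. The eigenvalues of $\Rbf_1$ have mean one, so Jensen's inequality gives $J(1)\le NL$. Now apply Lemma \ref{lem:endfire}(ii).
\end{IEEEproof}

The same concavity bounds $J'(1)$ from below by a chord to the right of $T=1$. This shows that \eqref{eq:log} is sharp.

\begin{theorem}\label{thm:ula}
Let $P=1+N^{-1/20}$, and let $\xbf$ be the uniform array with spacing $\lambda/(2P)$. As $N\to\infty$, uniformly over all $\rho$ with $L\le\sqrt N$,
\[
G(\xbf,\rho)\ge\left(1-O(N^{-1/20})\right)NL.
\]
\end{theorem}

\begin{IEEEproof}
We may take $x_j=2\pi(j-1)/P$. Then $\Rbf_P=P\Ibf$, so $J(P)=N\ln(1+P/\rho)$, and all eigenvalues of $\Rbf_1$ are at most $P$. We need the fact, due in sharper form to Slepian \cite{Slepian}, that about $N(1-1/P)$ of them are negligible. We verify it with equally spaced beams aimed outside the visible range.

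Put $n_1=\lfloor N^{9/10}\rfloor$, $n_2=N-n_1$ and $\delta=N^{-1/10}$, and consider the pattern
\[
B(s)=\left(\frac{1+e^{2\pi\iota s/P}}2\right)^{n_1}\frac1{n_2}\sum_{j=0}^{n_2-1}e^{2\pi\iota js/P}.
\]
At $s_r=rP/n_2$ it equals one if $n_2$ divides $r$, and zero otherwise. If the distance from $s$ to $P\mathbb Z$ is at least $\delta$, then $|B(s)|\le|\cos(\pi s/P)|^{n_1}\le e^{-n_1\delta^2}$. The number of points $s_r$ in $[1+\delta,P-\delta]$ is
\[
m\ge\frac{(P-1-2\delta)n_2}{P}-1=\left(1-O(N^{-1/20})\right)(P-1)N.
\]
Let $f(s)=\sum_r\beta_rB(s-s_r)$, where the sum runs over these $m$ points. Since $f(s_r)=\beta_r$, these patterns form a space of dimension $m$, and $|\beta_r|\le\sqrt N\|\cbf\|$. Thus $|f|\le N^{3/2}e^{-n_1\delta^2}\|\cbf\|$ on $[0,1]$. By the min-max principle, $\Rbf_1$ has at least $m$ eigenvalues not exceeding $\sigma=N^3e^{-2n_1\delta^2}$. Hence
\[
J(1)\le(N-m)\ln(1+P/\rho)+N\sigma/\rho.
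\]
We have $1/\rho=e^L-1\le Le^{\sqrt N}$, so Lemma \ref{lem:concave} gives
\[
G(\xbf,\rho)\ge\frac{J(P)-J(1)}{P-1}\ge\frac{m-N\sigma e^{\sqrt N}}{P-1}\,L.
\]
The term $N\sigma e^{\sqrt N}$ tends to zero, because $n_1\delta^2\sim N^{7/10}$.
\end{IEEEproof}

Theorems \ref{thm:log} and \ref{thm:ula} give $G^\star(N,\rho)/N\to\ln(1+1/\rho)$ for each fixed $\rho$. At fixed efficiency, nonuniform spacing therefore brings no first-order advantage.

Gilbert and Morgan \cite{GM} maximize the directivity $D$ subject to a lower bound on $W$, where
\[
D=\frac{|f(0)|^2}{\int_{-\alpha}^{1-\alpha}|f|^2},\qquad W=\frac{|f(0)|^2}{\|\cbf\|^2}.
\]
Here $W\le N$ is the white noise gain, and $1/W$ measures the sensitivity to excitation errors. For $\ell>0$ define
\[
D_0(\ell)=\frac{\ell^2}{\ell-1+e^{-\ell}},\qquad W_0(\ell)=\frac{(\ell/2)^2}{\sinh^2(\ell/2)}.
\]
The function $W_0$ takes every value in $(0,1)$.

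\begin{corollary}\label{cor:GM}
Fix $\ell>0$. For every linear array, excitation and direction, $W\ge NW_0(\ell)$ implies $D\le ND_0(\ell)$. There are endfire designs with $W/N\to W_0(\ell)$ and $D/N\to D_0(\ell)$ as $N\to\infty$.
\end{corollary}

\begin{IEEEproof}
Let $g(r)=1/\ln(1+1/r)$ and $\rho=1/(e^\ell-1)$. A direct calculation gives $g'(\rho)=1/W_0(\ell)$ and $g(\rho)-\rho g'(\rho)=1/D_0(\ell)$. Theorem \ref{thm:log} says that $N/D+\rho N/W\ge g(\rho)$, which proves the first claim.

For the array of Theorem \ref{thm:ula}, the functions $g_N(r)=N/G(\xbf,r)$ converge to $g(r)$ for each $r>0$. The excitation that is optimal at $\rho$ satisfies $N/D+rN/W\ge g_N(r)$ for all $r>0$, with equality at $r=\rho$. Hence, for $0<\tau<\rho$,
\[
\frac{g_N(\rho+\tau)-g_N(\rho)}\tau\le\frac NW\le\frac{g_N(\rho)-g_N(\rho-\tau)}\tau.
\]
Letting $N\to\infty$ and then $\tau\to0$ gives $N/W\to g'(\rho)$. It follows that $N/D\to g(\rho)-\rho g'(\rho)$.
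\end{IEEEproof}

\section{Asymptotic Analysis of the Maximum Gain: The Exponentially Small Loss Case}\label{sec:small}

The bound $NL$ cannot remain sharp when $L\gg N$, since the gain is $O(N^2)$. In this section we find the function that replaces it.

For $0<k<1$, let $\Ks$ and $\Es$ be the complete elliptic integrals of the first and second kind with modulus $k$. Let $\Ks'$ and $\Es'$ be those with modulus $k'=\sqrt{1-k^2}$. Define $\Phi$ parametrically by
\begin{equation}\label{eq:Phi}
\kappa=\frac{\pi(\Ks'-\Es')}{\Es},\qquad\Phi(\kappa)=\left(\frac{\pi k'}{2\Es}\right)^2.
\end{equation}
For real $N,L>0$, choose $k$ such that $\kappa=L/N$, and put
\begin{equation}\label{eq:ab}
a=\frac{\pi N}{\Es},\qquad b=ka,\qquad\Gc(N,L)=\frac{a^2-b^2}4=N^2\Phi(L/N).
\end{equation}
We write $\Gc$ for $\Gc(N,L)$. This number is an energy associated with a half-plane to which a rectangular pit has been attached, namely
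\[
\Omega_{N,L}=\{\xi+\iota\eta:\eta>0\}\cup\{\xi+\iota\eta:|\xi|<\pi N/2,\ \eta>-L/2\}.
\]
The width of the pit is set by the number of antennas and its depth by the loss. Let $\omega$ be the holomorphic function on the upper half-plane with
\begin{equation}\label{eq:omega}
\omega'(z)=\frac12\sqrt{\frac{z^2-a^2}{z^2-b^2}},\qquad\omega(z)=\frac z2+\frac{\Gc}{z}+O(z^{-3})\quad(z\to\infty).
\end{equation}

\begin{lemma}\label{lem:pit}
The following statements hold.
\begin{enumerate}
\item[(i)] $\Phi$ is a well-defined, continuous and strictly increasing function on $(0,\infty)$. It satisfies $\Phi(\kappa)/\kappa\to1$ as $\kappa\to0$ and $\Phi(\kappa)\to1$ as $\kappa\to\infty$. In particular, $\Gc\ge cN\min(N,L)$, and $\Gc(\beta N,L)\le\beta^2\Gc(N,L)$ for $\beta\ge1$.
\item[(ii)] $\omega$ maps the upper half-plane conformally onto $\Omega_{N,L}$. On the real line, $u(x)=-\im\omega(x)$ equals $L/2$ for $|x|\le b$ and zero for $|x|\ge a$. Moreover, $\int_{-a}^au=\pi\Gc$.
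\item[(iii)] Let $\varphi$ be bounded and continuous on the plane, with $\nabla\varphi\in L^2$ and $\varphi=0$ outside $\Omega_{N,L}$. Then
\[
\int_{\mathbb R}\varphi(\xi,0)\,d\xi\le\sqrt{\pi\Gc/2}\;\|\nabla\varphi\|.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The proof is given in Appendix \ref{app:pit}.
\end{IEEEproof}

\subsection{The Upper Bound for Arbitrary Positions}

We bound the gain by means of a filter that almost annihilates every pattern of the array. Let $\varepsilon=e^{-L/2}$, and let $n>N$ be an integer. Call a real trigonometric polynomial $p(t)=\sum_{|l|\le n}p_le^{\iota lt}$ {\em admissible} if
\begin{itemize}
\item it has $2n$ simple zeros on the circle $\mathbb R/2\pi\mathbb Z$, and
\item the maxima $M_1,\dots,M_{2n}$ of $|p|$ on the arcs between consecutive zeros lie in $[\varepsilon,1]$, and all but at most $N$ of them equal one.
\end{itemize}
The next lemma is an alternation argument of Chebyshev type.

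\begin{lemma}\label{lem:cheb}
For any $t_1,\dots,t_N\in\mathbb R$ and any $\zeta\in\mathbb C$ with $|\zeta|=1$, there is an admissible $p$ with $p_n=|p_n|\zeta$ and $|p(t_j)|\le\varepsilon$ for all $j$.
\end{lemma}

\begin{IEEEproof}
Consider the real trigonometric polynomials of degree at most $n$ such that $|p|\le1$ everywhere, $|p(t_j)|\le\varepsilon$ for all $j$, and $p_n/\zeta\ge0$. They form a compact set. Choose a member $p$ with the largest $|p_n|$. This largest value is positive.

Call a point $t$ active if $|p(t)|=1$, or if $t=t_j$ for some $j$ and $|p(t)|=\varepsilon$. The active points with $p>0$ and those with $p<0$ form disjoint compact sets. Suppose that the sign of $p$ on the active points changes at most $2n-2$ times around the circle. Choose a separating point $\tau_i$ at each change. There is an even number of them, so $r(t)=\pm\prod_i\sin((t-\tau_i)/2)$ is a trigonometric polynomial of degree at most $n-1$. With the right choice of sign, $rp>0$ at all active points. For small $\delta>0$, the polynomial $p-\delta r$ then satisfies all the size constraints strictly and has the same coefficient $p_n$. A slightly larger multiple of it contradicts the choice of $p$.

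Hence there are $2n$ active points at which the signs alternate. Since $p$ has at most $2n$ zeros, it has exactly $2n$, all simple, and each arc between them contains an active point. Thus $M_i\ge\varepsilon$ for every arc, and an arc with $M_i<1$ must contain some $t_j$.
\end{IEEEproof}

The positions of the antennas do not appear in the definition of admissibility. The next lemma says that the leading coefficient of an admissible polynomial is essentially smallest when the $N$ low arcs are adjacent and as low as allowed.

\begin{lemma}\label{lem:comb}
Let $p$ be admissible and write $|p_n|=\frac12e^{-\gamma}$. Then $\gamma\ge0$. For every integer $q\ge1$ with $q^2\le L/2$,
\begin{equation}\label{eq:comb}
\left(1-\frac Nn\right)\sqrt{4n\gamma}\le\left(1+\frac1q\right)^2\sqrt{\Gc}+Cq\sqrt N.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The proof is given in Appendix \ref{app:comb}.
\end{IEEEproof}

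\begin{theorem}\label{thm:upper}
If $\Lambda=\min(N,L)\ge4$, then
\[
G^\star(N,\rho)\le\left(1+C\Lambda^{-1/4}\right)\Gc(N,L).
\]
\end{theorem}

\begin{IEEEproof}
Fix an array $\xbf$, a pattern $f$ and a unimodular $\zeta$. Put $q=\lfloor\Lambda^{1/4}\rfloor$, so that $q^2\le L/2$, and let $Y$ be the right-hand side of \eqref{eq:comb}. For each $n>N$, take $p$ from Lemma \ref{lem:cheb} with $t_j=x_j/(2n)$. Then
\begin{equation}\label{eq:filter}
\left|\sum_{|l|\le n}p_l\,f\!\left(\frac{l+n}{2n}\right)\right|
=\left|\sum_{j=1}^Nc_je^{\iota nt_j}p(t_j)\right|
\le\varepsilon\sqrt N\|\cbf\|\le\sqrt{\rho N}\,\|\cbf\|,
\end{equation}
where we used $\varepsilon^2=\rho/(1+\rho)$.

Saff and Sheil-Small \cite{SS} proved that a nonconstant algebraic polynomial $Q$ whose zeros all lie on the unit circle satisfies
\[
\frac1{2\pi}\int_0^{2\pi}|Q(e^{\iota t})|^2dt\le\frac12\max_t|Q(e^{\iota t})|^2.
\]
This applies to $Q(e^{\iota t})=e^{\iota nt}p(t)$ and gives
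\[
\sum_{|l|<n}|p_l|^2\le\frac12-2|p_n|^2=\frac{1-e^{-2\gamma}}2\le\gamma.
\]
We separate the terms $l=\pm n$ in \eqref{eq:filter} and apply the Cauchy--Schwarz inequality to the others. The result is
\[
\frac{e^{-\gamma}}2\left|\bar\zeta f(0)+\zeta f(1)\right|
\le\sqrt{2n\gamma}\left(\frac1{2n}\sum_{l=1}^{2n-1}\left|f\!\left(\frac l{2n}\right)\right|^2\right)^{1/2}+\sqrt{\rho N}\,\|\cbf\|.
\]
Now let $n\to\infty$ with $f$ fixed. By Lemma \ref{lem:comb}, $\limsup2n\gamma\le Y^2/2$, and hence $\gamma\to0$. The Riemann sum tends to $\|f\|^2$. A second use of the Cauchy--Schwarz inequality yields
\[
\left|\bar\zeta f(0)+\zeta f(1)\right|^2\le(2Y^2+4N)\left(\|f\|^2+\rho\|\cbf\|^2\right).
\]
Maximizing over $\cbf$ as in \eqref{eq:rayleigh}, we obtain
\[
\Gamma_1(0,0)+\Gamma_1(1,1)+2\re\left[\bar\zeta^2\,\Gamma_1(0,1)\right]\le2Y^2+4N.
\]
Choose $\zeta$ so that the last term on the left is nonnegative. By Lemma \ref{lem:endfire}, $G^\star(N,\rho)\le Y^2+2N$. Finally, $N\le C\Gc/\Lambda$ by Lemma \ref{lem:pit}(i), so $Y^2+2N\le(1+C\Lambda^{-1/4})\Gc$.
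\end{IEEEproof}

\subsection{An Optimal Nonuniform Array}

We now place the antennas at the preimages under $\omega$ of $N$ equally spaced points on the floor of the pit. Define the measure
\begin{equation}\label{eq:nu}
d\nu(x)=\frac{\omega'(x)}\pi\,dx=\frac1{2\pi}\sqrt{\frac{a^2-x^2}{b^2-x^2}}\,dx,\qquad|x|<b.
\end{equation}
Its total mass is $N$. The positions are determined by
\begin{equation}\label{eq:positions}
\nu\big((-b,x_j]\big)=j-\tfrac12,\qquad j=1,\dots,N.
\end{equation}
To estimate the gain of this array we use the following inequality, which is a form of the trace formula for Krein systems \cite{Denisov}.

\begin{lemma}\label{lem:sumrule}
For a pattern $f$, let $\Theta(z)=1-\int_0^1\overline{f(s)}e^{\iota zs}ds$. Then
\begin{equation}\label{eq:sumrule}
\|f\|^2\ge\frac1{2\pi}\int_{\mathbb R}\left(|\Theta(x)|^2-1-2\ln|\Theta(x)|\right)dx,
\end{equation}
and the integrand is nonnegative.
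\end{lemma}

\begin{IEEEproof}
Integration by parts gives $1-\Theta(z)=O(1/|z|)$ in the closed upper half-plane. The function $v=\ln|\Theta|+\re(1-\Theta)$ is therefore subharmonic and bounded above there, and it is $O(|z|^{-2})$ at infinity. Hence
\[
y\,v(\iota y)\le\frac1\pi\int_{\mathbb R}\frac{y^2v(x)}{x^2+y^2}\,dx .
\]
Letting $y\to\infty$ gives $\int v\ge0$. The integrand in \eqref{eq:sumrule} equals $|1-\Theta|^2-2v$, and $\int|1-\Theta|^2=2\pi\|f\|^2$ by Plancherel's theorem. This proves \eqref{eq:sumrule}. The last claim is the inequality $\ln r\le r-1$.
\end{IEEEproof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $N$ and all $\rho$ with $\sqrt N\le L\le N\ln N$, the array \eqref{eq:positions} satisfies
\[
G(\xbf,\rho)\ge\Gc(N,L)-CN\ln N.
\]
\end{theorem}

\begin{IEEEproof}
The proof has three steps. We (i) compare the array with the measure $\nu$, (ii) show that the function $\Theta$ of the optimal pattern is small on $(-a,a)$, and (iii) apply Lemma \ref{lem:sumrule}.

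(i) Since $1\le\Es\le\pi/2$, we have $2N\le a\le\pi N$. The inequality $\Ks'\ge\ln(4/k)$ and the assumption $\kappa\le\ln N$ give $k\ge cN^{-1/2}$. As $k\to1$ we have $\kappa\sim\pi^2k'^2/4$, so $\kappa\ge N^{-1/2}$ gives $1-k\ge cN^{-1/2}$. Thus $b\ge1$ and $a-b\ge1$ for large $N$. By \eqref{eq:nu}, an interval of length $\tau$ has $\nu$-measure at most $CN\sqrt\tau$. Consecutive positions are therefore at least $cN^{-2}$ apart.

Let $V(z)=\int\ln|z-t|\,d\nu(t)$ and $\tau_0=N^{-3}$. We claim that, for all $z\in\mathbb C$,
\begin{equation}\label{eq:discrete}
\left|\sum_{j=1}^N\ln\max(|z-x_j|,\tau_0)-V(z)\right|\le C\ln N.
\end{equation}
Replacing $|z-t|$ by $\max(|z-t|,\tau_0)$ changes $V(z)$ by at most $\int_0^{\tau_0}CN\tau^{-1/2}d\tau\le C$. The truncated logarithm has total variation at most $2\ln(1+2b/\tau_0)$ on $[-b,b]$. By \eqref{eq:positions}, the distribution functions of $\nu$ and of the counting measure of the array differ by at most $\frac12$. Integration by parts now gives \eqref{eq:discrete}.

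Let $Q(z)=\prod_j(z-x_j)$. By \eqref{eq:discrete}, for all $z$ and $j$,
\begin{equation}\label{eq:Qupper}
|Q(z)|\le N^Ce^{V(z)},\qquad\left|\frac{Q(z)}{z-x_j}\right|\le N^Ce^{V(z)}.
\end{equation}
By \eqref{eq:discrete} and the separation of the positions,
\begin{equation}\label{eq:Qlower}
|Q'(x_j)|\ge N^{-C}e^{V(x_j)},\qquad|Q(z)|\ge N^{-C}e^{V(z)}\ \text{ if }\ \mathrm{dist}(z,[-b,b])\ge1.
\end{equation}

(ii) Take the optimal excitation $\cbf=(\Rbf_1+\rho\Ibf)^{-1}\ebf(0)$ and write $G=G(\xbf,\rho)$. Then $G=\|f\|^2+\rho\|\cbf\|^2$, and $G\le NL\le N^3$ by Theorem \ref{thm:log}. The $j$-th row of $(\Rbf_1+\rho\Ibf)\cbf=\ebf(0)$ states that $\Theta(x_j)=\rho\bar c_j$. Also $\rho\le2e^{-L}$. Hence the entire function $H(z)=e^{-\iota z/2}\Theta(z)$ satisfies
\begin{equation}\label{eq:H}
|H(x_j)|\le\sqrt{\rho G}\le N^2e^{-L/2},\qquad|H(z)|\le N^2e^{|\im z|/2}.
\end{equation}

Define $U(x+\iota y)=\im\omega(x+\iota|y|)$. It is continuous, $U-|y|/2$ is bounded, and $U=-u$ on the real line. Across the real line its normal derivative jumps by $2\re\omega'(x)$. This jump is zero for $b<|x|<a$, and it is $2\pi$ times the density of $\nu$ for $|x|<b$. It follows that $U-V$ is harmonic in the simply connected domain
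\[
\mathcal D=\mathbb C\setminus\{x\in\mathbb R:|x|\ge a\},
\]
the points $\pm b$ being removable. So there is a zero-free holomorphic function $F$ on $\mathcal D$ with $\ln|F|=U-V$.

The residue of $H/(QF)$ at $x_j$ is $r_j=H(x_j)/(Q'(x_j)F(x_j))$. Since $U(x_j)=-L/2$, the bounds \eqref{eq:Qlower} and \eqref{eq:H} give $|r_j|\le N^C$. The function
\[
\Psi(z)=\frac{H(z)}{Q(z)F(z)}-\sum_{j=1}^N\frac{r_j}{z-x_j}
\]
is holomorphic on $\mathcal D$, and it is bounded by the same two estimates. On the two boundary rays we have $U=0$, and the distance to $[-b,b]$ is at least one. Hence $\limsup|\Psi|\le N^C$ at every finite boundary point. The maximum principle for bounded holomorphic functions gives $|\Psi|\le N^C$ on $\mathcal D$. Multiplying by $QF$ and using \eqref{eq:Qupper}, we conclude that
\begin{equation}\label{eq:Thetasmall}
|\Theta(x)|=|H(x)|\le N^Ce^{-u(x)},\qquad|x|<a.
\end{equation}

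(iii) The integrand in \eqref{eq:sumrule} is nonnegative, so we may restrict the integral to $(-a,a)$. By \eqref{eq:Thetasmall} and Lemma \ref{lem:pit}(ii),
\[
G\ge\|f\|^2\ge\frac1{2\pi}\int_{-a}^a\big(2u(x)-C\ln N\big)dx\ge\Gc-CN\ln N,
\]
as claimed.
\end{IEEEproof}

\subsection{The Maximum Gain over the Whole Range of Losses}

The four theorems above combine into a single law.

\begin{theorem}\label{thm:main}
With $\Phi$ defined by \eqref{eq:Phi},
\[
\lim_{N\to\infty}\ \sup_{\rho>0}\left|\frac{G^\star(N,\rho)}{N^2\,\Phi\!\left(\frac1N\ln(1+\frac1\rho)\right)}-1\right|=0.
\]
\end{theorem}

\begin{IEEEproof}
If $L\le\sqrt N$, then $\Gc=(1+o(1))NL$ uniformly by Lemma \ref{lem:pit}(i), and Theorems \ref{thm:log} and \ref{thm:ula} apply.

If $L>\sqrt N$, Theorem \ref{thm:upper} gives $G^\star\le(1+CN^{-1/8})\Gc$. For $\sqrt N<L\le N\ln N$ we have $\Gc\ge cN^{3/2}$, so Theorem \ref{thm:lower} gives the matching lower bound. For $L>N\ln N$ we use the fact that the gain does not decrease when the loss decreases. Thus
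\[
G^\star\ge N^2\Phi(\ln N)-CN\ln N=(1-o(1))N^2,
\]
while $\Gc\le N^2$.
\end{IEEEproof}

Theorem \ref{thm:main} separates three regimes. For $L\ll N$ the gain is $(1+o(1))NL$, so each tenfold reduction of an already small loss factor adds only about $2.3N$. For $L\gg N$ the loss has no first-order effect and the gain is $(1+o(1))N^2$. In between, a fraction $\phi\in(0,1)$ of Uzkov's value is reached precisely at
\[
\rho=\exp\left\{-\left(\Phi^{-1}(\phi)+o(1)\right)N\right\}.
\]
In particular, if $\rho=N^{-\beta}$ for a fixed $\beta>0$, the maximum gain is $(\beta+o(1))N\ln N$. No choice of spacing gives quadratic growth under such a loss.

\section{Numerical Results}\label{sec:num}

The values in this section are evaluations of the closed-form expressions above.

\subsection{The Moderate Loss Case}

For $\rho=10^{-2}$, which corresponds to an element efficiency of about $99\%$, Theorem \ref{thm:log} limits the gain of every linear array to $4.62N$. The elementary bound $N/\rho$ would allow $100N$. For $\rho=10^{-4}$ the limit is below $9.22N$.

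Table \ref{tab:GM} lists points on the curve of Corollary \ref{cor:GM}. The curve starts at $D=2N$ when $W=N$. Near its other end, each further increase of $D/N$ by one costs a factor approaching $e$ in white noise gain.

\begin{table}[ht]
\centering
\caption{Optimal trade-off between directivity and white noise gain}
\label{tab:GM}
\begin{tabular}{c|cccc}
\hline
$\ell$ & 1 & 2 & 4 & 8\\
\hline
$W/N$ & 0.921 & 0.724 & 0.304 & 0.021\\
$D/N$ & 2.72 & 3.52 & 5.30 & 9.14\\
\hline
\end{tabular}
\end{table}

\subsection{The Exponentially Small Loss Case}

Table \ref{tab:Phi} lists values of $\Phi$. For a large array, $48\%$ of Uzkov's value requires $1/\rho$ to be about $3$\,dB per antenna, and $95\%$ requires about $13$\,dB per antenna.

\begin{table}[ht]
\centering
\caption{The limit $\Phi(\kappa)$ of $G^\star/N^2$ when $L/N\to\kappa$}
\label{tab:Phi}
\begin{tabular}{c|ccccc}
\hline
$k^2$ & 0.9 & 0.7 & 0.5 & 0.3 & 0.1\\
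\hline
$\kappa$ & 0.232 & 0.679 & 1.171 & 1.812 & 3.024\\
$\Phi(\kappa)$ & 0.202 & 0.480 & 0.676 & 0.827 & 0.948\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

We have determined, to leading order and uniformly in the loss factor, the largest gain of $N$ lossy isotropic antennas on a line. The bound $N\ln(1+1/\rho)$ holds for every array, and uniform arrays attain it asymptotically at any fixed loss. When the loss is exponentially small, the optimum is an elliptic-integral function of $\ln(1+1/\rho)/N$ times $N^2$, and an explicit nonuniform array attains it. We have also obtained the optimal trade-off between directivity and white noise gain for large linear arrays. The exact optimum at a given finite $N$ is not determined here. The proofs use both collinearity and isotropy, and they do not cover planar or volumetric arrays or directive elements.

\appendices

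\section{Proof of Lemma \ref{lem:pit}}\label{app:pit}

(i) The standard differentiation formulas give $d\Es/dk=(\Es-\Ks)/k$ and $d(\Ks'-\Es')/dk=-\Es'/k$. Together with Legendre's relation $\Es\Ks'+\Es'\Ks-\Ks\Ks'=\pi/2$, they yield
\[
\frac{d\kappa}{dk}=-\frac{\pi^2}{2k\Es^2}<0,\qquad\frac{d\Phi}{d\kappa}=\frac{\Es-k'^2\Ks}{\Es}>0.
\]
As $k\to0$ we have $\Es\to\pi/2$ and $\Ks'\to\infty$, so $\kappa\to\infty$ and $\Phi\to1$. As $k\to1$ we have $\Es\to1$ and $\Ks'-\Es'\sim\pi k'^2/4$, so both $\kappa$ and $\Phi$ are asymptotic to $\pi^2k'^2/4$. The claims about $\Gc$ follow from these limits and monotonicity.

(ii) Formula \eqref{eq:omega} is a Schwarz--Christoffel map. By its expansion at infinity, $\omega$ is real for real $|x|\ge a$, and its image is symmetric about the imaginary axis. The derivative is positive on $(-b,b)$ and purely imaginary for $b<|x|<a$. The image is therefore a half-plane with a rectangular pit, whose width and depth are
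\[
\int_0^b\sqrt{\frac{a^2-x^2}{b^2-x^2}}\,dx=a\Es=\pi N,\qquad
\frac12\int_b^a\sqrt{\frac{a^2-x^2}{x^2-b^2}}\,dx=\frac a2(\Ks'-\Es')=\frac L2.
\]
The substitutions used here are $x=b\sin t$ and $x^2=a^2(1-k'^2\sin^2t)$, respectively. The bounded harmonic function $\im(z/2-\omega(z))$ is the Poisson integral of $u$. At $z=\iota y$ it is asymptotic to $\Gc/y$ by \eqref{eq:omega}, and to $(\pi y)^{-1}\int u$ by the Poisson formula. Hence $\int u=\pi\Gc$.

(iii) For $w=\xi+\iota\eta\in\Omega_{N,L}$, put $\psi_*(w)=\frac12\im\omega^{-1}(w)-\eta_+$. This function vanishes on the boundary. Its Dirichlet integral is locally finite by conformal invariance. Inside the domain, $-\Delta\psi_*$ is length measure on the mouth $\{\eta=0,\ |\xi|<\pi N/2\}$ of the pit. Inverting \eqref{eq:omega} gives
\[
\tfrac12\omega^{-1}(w)=w-\frac{\Gc}{2w}+O(w^{-3}).
\]
So $\nabla\psi_*=O(|w|^{-2})$ at infinity, and the Poisson formula shows as in (ii) that $\int\psi_*(\xi,0)d\xi=\pi\Gc/2$. For $\varphi$ as in the statement, Green's formula gives
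\[
\int\varphi(\xi,0)\,d\xi=\iint\nabla\varphi\cdot\nabla\psi_*.
\]
There is no contribution from infinity because $\varphi$ is bounded. Taking $\varphi=\psi_*$ shows that $\|\nabla\psi_*\|^2=\pi\Gc/2$. The Cauchy--Schwarz inequality completes the proof. \hfill$\square$

\section{Proof of Lemma \ref{lem:comb}}\label{app:comb}

We express $\gamma$ as a Dirichlet integral on a comb domain, and then compare the comb with a single pit. For comb representations of functions with real zeros, see \cite{EY}.

{\em Step 1: The comb.} ~Let $\tau_1,\dots,\tau_{2n}$ be the zeros of $p$. For $\im t>0$ put $w(t)=\xi+\iota\eta=\iota\log p(t)$, so that $\eta=\ln|p|$. The derivative
\[
w'(t)=\frac\iota2\sum_i\cot\frac{t-\tau_i}2
\]
has positive real part, so $w$ is univalent. Also $w(t+2\pi)=w(t)+2\pi n$. Along the real line, $\xi$ is a constant multiple of $\pi$ on each arc and increases by $\pi$ at each zero. With a suitable numbering of the arcs, $w$ therefore maps the upper half-plane modulo $2\pi$ onto the cylinder $(\mathbb R/2\pi n\mathbb Z)\times\mathbb R$ slit along the $2n$ rays
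\[
\{\xi=\pi i,\ \eta\le\ln M_i\}.
\]
Call a ray {\em full} if $M_i=1$ and {\em lowered} otherwise. At most $N$ rays are lowered, and no tip lies below $\eta=-L/2$.

Let $h(w)=n\im t$, extended by zero to the rays. This function is continuous, nonnegative and harmonic off the rays. By conformal invariance, its Dirichlet integral below any fixed height is finite. It decays exponentially as $\eta\to-\infty$. As $\eta\to+\infty$ it equals $\eta-\ln|p_n|$ up to an exponentially small harmonic term.

Let $h_0$ be the same function for the polynomial $\cos nt$, all of whose rays are full. The measure $\mu=\Delta h_0$ is the image of $n\,dt$ under the boundary correspondence. On each full ray it has mass $\pi$ and density
\begin{equation}\label{eq:density}
\frac{2}{\sqrt{e^{-2\eta}-1}},\qquad\eta<0.
\end{equation}

Put $\psi=h-h_0$. It is bounded, and it is nonnegative by the maximum principle. It vanishes on the rays of $p$, satisfies $-\Delta\psi=\mu$ off them, and tends to $\gamma$ as $\eta\to+\infty$. In particular, $\gamma\ge0$. Apply Green's second identity to $h$ and $h_0$ below a height that tends to infinity. Since $h_0=0$ on the supports of both $\Delta h$ and $\mu$, it gives $\int\psi\,d\mu=2\pi n\gamma$. Green's first identity for $\psi$ then gives
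\begin{equation}\label{eq:energy}
\Ec:=2\pi n\gamma=\int\psi\,d\mu=\|\nabla\psi\|^2.
\end{equation}
Only the lines that carry lowered rays contribute to the integral against $\mu$.

{\em Step 2: Moving the sources to a horizontal line.} ~For each lowered ray define
\[
S_i=\{|\xi-\pi i|<\pi/2,\ \eta<0\},\qquad\psi_i(\eta)=\int_{\pi i-\pi/2}^{\pi i+\pi/2}\psi(\xi,\eta)\,d\xi,\qquad e_i=\|\nabla\psi\|_{L^2(S_i)}.
\]
The strips are disjoint, so $\sum_ie_i\le\sqrt{N\Ec}$. For $\eta,\eta'\le0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vertical}
|\psi_i(\eta)-\psi_i(\eta')|\le\sqrt{\pi|\eta-\eta'|}\;e_i.
\end{equation}
Consider the part of $S_i$ with $-l-1<\eta<-l$, where $l=0,1,\dots$. On this rectangle, the trace and Poincar\'e inequalities bound the $L^3(-l-1,-l)$ norm of $\psi(\pi i,\cdot)-\psi_i(-l)/\pi$ by $Ce_i$. The density \eqref{eq:density} has $L^{3/2}(-l-1,-l)$ norm at most $Ce^{-l}$. We apply H\"older's inequality, replace $\psi_i(-l)$ by $\psi_i(-q^2)$ using \eqref{eq:vertical}, and sum over $l$. Since $\mu$ has mass $\pi$ on the line,
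\[
\int_{\{\xi=\pi i\}}\psi\,d\mu\le\psi_i(-q^2)+Cqe_i.
\]
Summing over the lowered rays gives
\begin{equation}\label{eq:moved}
\Ec\le\sum_i\psi_i(-q^2)+Cq\sqrt{N\Ec}.
\end{equation}

{\em Step 3: Closing the narrow channels.} ~The full rays cut the half-cylinder $\eta<0$ into channels. A channel that contains $r$ lowered rays has width $(r+1)\pi$. Call it narrow if $r<q$ and wide otherwise. The wide channels have total width at most $\pi N_1$, where $N_1=(1+1/q)N$.

Let $Z$ be the union of the narrow channels and of the parts of the wide channels below $\eta=-L/2$. Every horizontal section of $Z$ is cut by the rays into intervals of length at most $\pi q$, and $\psi$ vanishes at their ends. The one-dimensional Poincar\'e inequality gives
\begin{equation}\label{eq:poincare}
\|\psi\|_{L^2(Z)}\le q\sqrt\Ec.
\end{equation}
Averaging \eqref{eq:vertical} over $\eta'\in(-q^2,0)$ shows that
\[
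\psi_i(-q^2)\le\frac{\sqrt\pi}q\|\psi\|_{L^2(S_i)}+\sqrt\pi\,qe_i.
\]
By \eqref{eq:poincare}, the lowered rays in narrow channels therefore contribute at most $Cq\sqrt{N\Ec}$ to the sum in \eqref{eq:moved}.

Define a cutoff $\chi$ that equals one outside $Z$. In each channel, let it decrease linearly in the depth from one at the top of $Z$ to zero a distance $q^2$ lower, and let it vanish below that. The cutoff jumps only across full rays, where $\psi=0$. Thus $\chi\psi$ is continuous, and \eqref{eq:poincare} gives
\begin{equation}\label{eq:cut}
\|\nabla(\chi\psi)\|\le\sqrt\Ec+q^{-2}\|\psi\|_{L^2(Z)}\le(1+1/q)\sqrt\Ec.
\end{equation}
On each circle at height $\eta\le-q^2$, the set where $\chi\psi>0$ has length at most $\pi N_1$. This set is empty for $\eta\le-q^2-L/2$. Since $q^2\le L/2$, we have $\chi=1$ in the wide channels at height $-q^2$. Hence \eqref{eq:moved} becomes
\begin{equation}\label{eq:wide}
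\Ec\le\int(\chi\psi)(\xi,-q^2)\,d\xi+Cq\sqrt{N\Ec}.
\end{equation}

{\em Step 4: Symmetrization.} ~The function $(\chi\psi-\gamma)_+$ has a zero on every horizontal circle. For $\eta\le0$ this is because a full ray exists. For $\eta>0$ it is because $\psi$ is bounded and harmonic there, so that its mean over each circle is $\gamma$.

Let $\varphi$ be obtained by rearranging $(\chi\psi-\gamma)_+$ on each circle into a symmetric decreasing function of $\xi\in[-\pi n,\pi n]$. In the conformal coordinate $e^{\iota w/n}$ this is circular symmetrization. It preserves continuity and, by the P\'olya--Szeg\H{o} inequality, does not increase the Dirichlet integral \cite{Baernstein}. Because of the zeros just found, $\varphi$ vanishes at $\xi=\pm\pi n$. We extend it by zero to the plane.

By Step 3, the translate $\varphi(\xi,\eta-q^2)$ vanishes outside $\Omega_{N_1,L}$. Lemma \ref{lem:pit}(iii), Lemma \ref{lem:pit}(i) and \eqref{eq:cut} now give
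\[
\int(\chi\psi)(\xi,-q^2)\,d\xi\le\pi N_1\gamma+\int\varphi(\xi,-q^2)\,d\xi
\le\pi N_1\gamma+\left(1+\frac1q\right)^2\sqrt{\frac{\pi\Gc}2}\,\sqrt\Ec.
\]
By \eqref{eq:energy} and $N_1\le2N$, we have $\pi N_1\gamma\le N\Ec/n$. If $\Ec=0$ there is nothing to prove. Otherwise we substitute into \eqref{eq:wide} and divide by $\sqrt{\pi\Ec/2}$. Since $2\Ec/\pi=4n\gamma$, the result is \eqref{eq:comb}. \hfill$\square$

\end{document}
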